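\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Hd}{{\mathrm{H}}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
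\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Resonant Tunneling and Continuum Fibonacci Operators]{Resonant Tunneling and the Spectrum of Strongly Coupled Continuum Fibonacci Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger operators on the line with Fibonacci potentials built from the zero function and an arbitrary square-integrable piece $f$. We give a necessary and sufficient condition for the Hausdorff dimension of bounded parts of the spectrum to tend to zero at large coupling, and we find the asymptotics of the dimension when it does. Nonnegativity of $f$ is necessary but not sufficient: for a symmetric double barrier, the dimension equals one at all large couplings. For $f\ge0$, the dimension tends to zero if, at each energy, one barrier carries more than half of $\int\sqrt f$. This condition and the resulting rate of decay are optimal in the sense of Baire category.
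\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Goals}
The Fibonacci Hamiltonian is the standard model of a one-dimensional quasicrystal. In the discrete setting, its spectrum is a Cantor set of zero measure \cite{S87,S89} whose fractal structure is known in detail \cite{DGY}. In particular, its dimension behaves like $\log(1+\sqrt2)/\log\lambda$ as the coupling constant $\lambda$ tends to infinity \cite{DEGT}.

In the continuum model, the two letters are replaced by two functions on an interval. The spectrum is again a Cantor set of zero measure \cite{DFG,LSS}, but its local dimension varies with the energy. Damanik, Fillman, and Gorodetski \cite{DFG} found the limits of the dimension at high energy, small coupling, and large coupling for constant pieces, and asked whether the shape of the pieces matters \cite[Question~6.8]{DFG}. Fillman and Mei \cite{FM} showed that it does not in the first two regimes.

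The third regime was taken up by Damanik, Embree, Fillman, Gorodetski, and Mei \cite{DEFGM}, for one piece equal to zero. They proved that the dimension tends to zero on bounded sets if the other piece is continuous and nonnegative with a nowhere dense zero set, and that this fails for certain $C^1$ pieces with one sign change. They left open the case of nonnegative pieces that vanish on intervals.

Our goal is to treat this setting with no assumption on the nonzero piece. The new feature is resonant tunneling: a piece that vanishes on an interior interval can be transparent at energies far below its height, and such energies carry spectrum of full local dimension.

\subsection{Results}
Throughout, $f\in L^2([0,1))$ is real-valued, not a.e.\ zero, and extended by zero to $\R$. For a Fibonacci sequence $\omega\in\{0,1\}^\Z$ and $\lambda>0$, let
\[
H_\lambda=-\frac{d^2}{dx^2}+\lambda V,\qquad V(x)=\sum_{n\in\Z}\omega_nf(x-n).
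\]
In the notation of \cite{DEFGM}, the pieces are $f_0=0$ and $f_1=f$. The spectrum $\Sigma_\lambda=\Sigma_\lambda(f)$ of $H_\lambda$ does not depend on $\omega$. The statement under study is
\begin{equation}\label{e.main}
\lim_{\lambda\to\infty}\dim_\Hd(\Sigma_\lambda\cap S)=0\quad\text{for every compact }S\subseteq\R.
\end{equation}
We begin with two ways in which it fails.

\begin{theorem}\label{t:counter}
Let $n\in\N=\{1,2,\dots\}$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Suppose $f<0$ on a set of positive measure. Then there are $\lambda_j\uparrow\infty$ such that $\pi^2n^2\in\Sigma_{\lambda_j}$ and $\dim_\Hd^\loc(\Sigma_{\lambda_j},\pi^2n^2)=1$ for all $j$.
\item Suppose $f\ge0$, $f(x)=f(1-x)$, and $f$ vanishes near $1/2$. Let $L$ be the length of the largest interval about $1/2$ on which $f$ vanishes. Then there are energies $E_\lambda\to(\pi n/L)^2$ such that
\[
E_\lambda\in\Sigma_\lambda\quad\text{and}\quad\dim_\Hd^\loc(\Sigma_\lambda,E_\lambda)=1\qquad\text{for all large }\lambda.
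\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part~(a) removes all regularity and shape assumptions from \cite[Theorem~3.6]{DEFGM}, and so confirms the expectation in \cite[Remark~3.7]{DEFGM}. We keep the idea, used there, of finding couplings at which the transfer matrix of $f$ has trace zero, but we find them by the min-max principle. Part~(b) shows that \eqref{e.main} can fail in the case left open in \cite[Remark~1.4]{DEFGM}, even for smooth $f$ and along every sequence $\lambda\to\infty$.
\end{remark}

To go further we need some terminology. Let $\supp f$ be the essential support of $f$, let $[\alpha,\beta]$ be its convex hull, and put $\ell=1-(\beta-\alpha)$. A \emph{well} is a connected component of $[\alpha,\beta]\setminus\supp f$; there may be infinitely many. A well $J$ is \emph{resonant} at $E>0$ if $|J|\sqrt E\in\pi\N$. Let $\Sigma_\infty$ be the set of all numbers $(\pi n/L)^2$, where $n\in\N$ and $L>0$ is $\ell$, $\ell+1$, or the length of a well. This set has no finite accumulation point, and for $f\ge0$ it is the limit of $\Sigma_\lambda$ (Lemma~\ref{l:limit}). A compact interval $S\subseteq(0,\infty)$ is \emph{regular} if it meets $\Sigma_\infty$ and its endpoints do not lie in $\Sigma_\infty$. It \emph{isolates} $E_*$ if, moreover, $S\cap\Sigma_\infty=\{E_*\}$.

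Let $2x_1(E)$ and $2x_2(E)$ be the discriminants of the periodic operators obtained by replacing $\omega$ with $\cdots111\cdots$ and $\cdots1010\cdots$, and put
\[
\mu_\lambda(E)=\max\{|x_1(E)|,|x_2(E)|\},\qquad \mu_\lambda(S)=\min_{E\in S}\mu_\lambda(E).
\]
These quantities involve only the differential equation on one cell. Our main result is that they decide \eqref{e.main} for every $f$.

\begin{theorem}\label{t:criterion}
The statement \eqref{e.main} holds if and only if $\mu_\lambda(S)\to\infty$ as $\lambda\to\infty$ for every compact $S\subseteq(0,\infty)$. Moreover, if $f\ge0$ and $S$ is regular, then
\[
\dim_\Hd(\Sigma_\lambda\cap S)\asymp\frac1{\log(2+\mu_\lambda(S))}
\]
for large $\lambda$, and along any sequence $\lambda\to\infty$ on which $\mu_\lambda(S)\to\infty$,
\[
\dim_\Hd(\Sigma_\lambda\cap S)\cdot\log\mu_\lambda(S)\to\log(1+\sqrt2).
\]
\end{theorem}

Next we relate the criterion to the shape of $f$. Let $f\ge0$ and $E_*\in\Sigma_\infty$. Finitely many wells $J_1,\dots,J_m$ are resonant at $E_*$ (possibly $m=0$). Removing them from $[\alpha,\beta]$ leaves closed intervals $P_0,\dots,P_m$, which we call the \emph{barriers} at $E_*$. Both lists are ordered from left to right. Define
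\[
d_j=\int_{P_j}\sqrt f,\qquad \kappa(E_*)=2\max_{0\le j\le m}d_j-\int_0^1\sqrt f.
\]
Thus $\kappa(E_*)>0$ when one barrier has greater Agmon length $d_j$ than all the others combined.

\begin{theorem}\label{t:rate}
Suppose $f\ge0$, $S$ isolates $E_*$, and $\kappa(E_*)>0$. Then
\begin{equation}\label{e.rate}
\limsup_{\lambda\to\infty}\sqrt\lambda\,\dim_\Hd(\Sigma_\lambda\cap S)\le\frac{\log(1+\sqrt2)}{\kappa(E_*)}.
\end{equation}
If at most one well is resonant at $E_*$, then the limit exists and equality holds.

In particular, \eqref{e.main} holds if $f\geq0$ and $\kappa>0$ on $\Sigma_\infty$. If $f\ge0$ and $\supp f$ is an interval, then for every regular $S$,
\begin{equation}\label{e.interval}
\lim_{\lambda\to\infty}\sqrt\lambda\,\dim_\Hd(\Sigma_\lambda\cap S)=\frac{\log(1+\sqrt2)}{\int_0^1\sqrt f}.
\end{equation}
\end{theorem}

The hypotheses of \cite[Theorem~1.3]{DEFGM} imply $\supp f=[0,1]$, so \eqref{e.interval} extends that theorem and supplies its exact rate. Neither the condition $\kappa(E_*)>0$ nor the constant in \eqref{e.rate} can be improved, whatever the support and the numbers $d_j$ may be. To make this precise, consider the closed subset of $L^2([0,1))$ given by
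\[
\X=\Big\{g\ge0:\ \supp g\subseteq\supp f,\ \ \int_{P_j}\sqrt g=d_j\text{ for }0\le j\le m\Big\}.
\]

\begin{theorem}\label{t:sharp}
Suppose $f\ge0$ and $S$ isolates $E_*$. Every $g$ in a dense $G_\delta$ subset of $\X$ satisfies $\supp g=\supp f$ and has the following property.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\kappa(E_*)\le0$, then $\limsup_{\lambda\to\infty}\dim_\Hd(\Sigma_\lambda(g)\cap S)=1$.
\item If $\kappa(E_*)>0$, then equality holds in \eqref{e.rate} for $\Sigma_\lambda(g)$.
\end{enumerate}
\end{theorem}

For a well $J$, let $\Delta_J^-(\lambda)$ and $\Delta_J^+(\lambda)$ be the values of $u'(q)$, where $u''=\lambda fu$, $u(p)=1$, $u'(p)=0$, and $[p,q]$ is the left or the right component of $[\alpha,\beta]\setminus J$, respectively.

\begin{coro}\label{c:explicit}
Suppose $f\ge0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The statement \eqref{e.main} holds for all $g\ge0$ with $\supp g=\supp f$ if and only if $\supp f$ is an interval.
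\item If the lengths of the wells are irrational and pairwise incommensurable, then \eqref{e.main} holds if and only if $|\log(\Delta_J^+(\lambda)/\Delta_J^-(\lambda))|\to\infty$ for every well $J$.
\end{enumerate}
\end{coro}

\begin{remark}\mbox{}
\begin{enumerate}[label={\rm(\alph*)}]
\item When $\kappa(E_*)\le0$, the support and the numbers $d_j$ do not determine the behavior of an individual $f$; see Remark~\ref{r:example}. One then has to use Theorem~\ref{t:criterion} or Corollary~\ref{c:explicit}(b). We do not treat the case of two nonzero pieces.
\item Resonant tunneling is classical in physics; see \cite{TE}. The energies $\pi^2n^2$ and the energies at which one piece is reflectionless are known to be critical for Bernoulli--Anderson models \cite{DSS}. Boonserm and Visser \cite{BV1,BV2} used polygon inequalities to bound the transmission through several barriers, and this is the idea behind $\kappa$. The exponent $\sqrt\lambda\int\sqrt f$ is the familiar one from WKB theory; we prove the form that we need for rough $f$.
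\end{enumerate}
\end{remark}

Section~\ref{sec:bg} collects the background, and Section~\ref{sec:proofs} contains the proofs. Two facts about $\SL(2,\R)$ matrices are proved in Appendix~\ref{sec:app}.

\section{Background}\label{sec:bg}

\subsection{The Fibonacci Subshift}
Let $w_0=0$, $w_1=1$, and $w_{n+1}=w_nw_{n-1}$. The substitution $0\mapsto1$, $1\mapsto10$ maps $w_n$ to $w_{n+1}$. A \emph{Fibonacci sequence} is an element of $\{0,1\}^\Z$ each of whose finite subwords occurs in some $w_n$. Every subword of every $w_n$ occurs in such a sequence with bounded gaps, and the sequence is a concatenation of the words $1$ and $10$. The word $w_3^3=101101101$ occurs in $w_7$, starting at the sixth letter. Applying the substitution, we see that $w_4^3$ occurs in $w_8$.

\subsection{Trace Map, Invariant, and Local Dimension}
Let $\bM_n(E)$ be the transfer matrix of $-y''+\lambda Vy=Ey$ across the word $w_n$, and let $x_n=\frac12\tr\bM_n$. Write $\bA=\bM_0$ and $\bB=\bM_1$. Then $\bM_{n+1}=\bM_{n-1}\bM_n$ and
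\begin{equation}\label{e.rec}
x_{n+1}=2x_nx_{n-1}-x_{n-2}.
\end{equation}
The Fricke--Vogt invariant is $I(E)=x_0^2+x_1^2+x_2^2-2x_0x_1x_2-1$.

\begin{theorem}[{\cite[Propositions~6.3 and~6.4, Theorem~6.5]{DFG}}]\label{t:DFG}
An energy $E$ belongs to $\Sigma_\lambda$ if and only if the sequence $(x_n(E))_{n\ge0}$ is bounded. There is a continuous function $D:[0,\infty)\to(0,1]$ with $D(0)=1$ and $\lim_{I\to\infty}D(I)\log I=2\log(1+\sqrt2)$ such that
\[
I(E)\ge0\quad\text{and}\quad\dim_\Hd^\loc(\Sigma_\lambda,E)=D(I(E))\qquad\text{for all }E\in\Sigma_\lambda.
\]
\end{theorem}

Here the local dimension is the limit of $\dim_\Hd(\Sigma_\lambda\cap(E-\eps,E+\eps))$ as $\eps\downarrow0$. By compactness, if a compact interval $S$ meets $\Sigma_\lambda$ and its endpoints do not lie in $\Sigma_\lambda$, then
\begin{equation}\label{e.dim}
\dim_\Hd(\Sigma_\lambda\cap S)=\max_{E\in\Sigma_\lambda\cap S}D(I(E)).
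\end{equation}

For $E\ge0$ we have $|x_0|=|\cos\sqrt E|\le1$. If also $|x_1|,|x_2|>1$, then \eqref{e.rec} gives $|x_{n+1}|\ge|x_nx_{n-1}|$ for $n\ge2$ by induction, as in \cite{S87}, so the orbit is unbounded. Hence
\begin{equation}\label{e.escape}
\min\{|x_1|,|x_2|\}\le1\quad\text{on }\Sigma_\lambda\cap[0,\infty).
\end{equation}
Since $(|x_1|-|x_2|)^2\le1+I\le1+4\mu_\lambda^2$ for $E\ge0$, it follows that, with absolute constants,
\begin{equation}\label{e.Imu}
1+I\asymp1+\mu_\lambda^2\quad\text{on }\Sigma_\lambda\cap[0,\infty).
\end{equation}

We also use standard Floquet theory; see \cite[Chapter~11]{Lukic}. Each $x_n$ is an entire function of order $1/2$. Its zeros are simple, and they are the eigenvalues of the self-adjoint problem on $[0,|w_n|]$ with boundary conditions
\begin{equation}\label{e.floquet}
y(|w_n|)=iy(0),\qquad y'(|w_n|)=iy'(0).
\end{equation}
On each band of the associated periodic operator, $x_n$ runs strictly monotonically from $\pm1$ to $\mp1$.

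\subsection{Polar Form of the Transfer Matrices}
For $E=k^2$ with $k>0$, we let transfer matrices act on the vectors $(y',ky)^\top$. This does not affect traces. Thus the transfer matrix of $\lambda f$ across $P=[p,q]$ is
\[
\bT_P=\begin{bmatrix}v'(q)&u'(q)/k\\ kv(q)&u(q)\end{bmatrix},
\]
where $u$ and $v$ are the solutions with $u(p)=v'(p)=1$ and $u'(p)=v(p)=0$. Put
\[
\bR(\theta)=\begin{bmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{bmatrix},\qquad
\bN(s)=\begin{bmatrix}0&e^s\\-e^{-s}&0\end{bmatrix},\qquad
\bPi=\begin{bmatrix}0&1\\0&0\end{bmatrix}.
\]
If $f=0$ on $P$, then $\bT_P=\bR(k|P|)$. Also, $\bA=\bR(k)$. We will often use the identity
\begin{equation}\label{e.glue}
\bN(s')\bR(\theta)\bN(s)=\begin{bmatrix}-e^{s'-s}\cos\theta&e^{s+s'}\sin\theta\\-e^{-s-s'}\sin\theta&-e^{s-s'}\cos\theta\end{bmatrix}.
\end{equation}

By the singular value decomposition, $\bB=\bR(\theta^+)\bN(s)\bR(\theta^-)$ with $e^s=\|\bB\|$. Writing $\Theta=\theta^++\theta^-$, we find
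\begin{equation}\label{e.polar}
x_1=\cosh s\,\sin\Theta,\qquad x_2=\cosh s\,\sin(\Theta+k),\qquad I=\sinh^2s\,\sin^2k.
\end{equation}
In particular, $I\ge0$ for all $E>0$. Since $|\sin k|\le|\sin\Theta|+|\sin(\Theta+k)|$, we also have
\begin{equation}\label{e.muB}
\tfrac14|\sin k|\,\|\bB\|\le\mu_\lambda(E)\le\|\bB\|.
\end{equation}
Finally, if $\bB$ is a rotation, then so is every $\bM_n$. Therefore
\begin{equation}\label{e.transparent}
\bB\in\mathrm{SO}(2)\quad\Longrightarrow\quad E\in\Sigma_\lambda\text{ and }I(E)=0.
\end{equation}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Transfer Matrices at Large Coupling}
In this subsection $f\ge0$. Call a nondegenerate interval $P=[p,q]\subseteq[0,1]$ a \emph{block} if $f$ has positive integral over $[p,p+\eps]$ and over $[q-\eps,q]$ for every $\eps>0$. The interval $[\alpha,\beta]$ and all barriers are blocks. Implicit constants and $o(1)$ terms refer to $\lambda\to\infty$ and are uniform over the energies considered.

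\begin{lemma}\label{l:block}
Let $P$ be a block. Suppose that $E=k^2$ is restricted in one of two ways:
\begin{enumerate}[label={\rm(\alph*)}]
\item $E$ lies in a compact subset of $(0,\infty)$ on which no well contained in $P$ is resonant;
\item $|k-k_0|\le\lambda^{-2}$ for some fixed $k_0>0$.
\end{enumerate}
Then, for large $\lambda$,
\begin{equation}\label{e.form}
\begin{gathered}
\bT_P=\pm\bR(\theta^+)\bN(s)\bR(\theta^-),\\
s=\sqrt\lambda\Big(\int_P\sqrt f+o(1)\Big),\qquad\lambda^{-1}\lesssim\theta^\pm=o(1).
\end{gathered}
\end{equation}
The parameters $s,\theta^\pm$ are continuous in $(E,\lambda)$, and the sign is locally constant.
\end{lemma}

The positive lower bound on $\theta^\pm$ will be essential. We first treat short blocks.

\begin{lemma}\label{l:short}
If $P$ is a block and $k$ lies in a compact subset of $(0,1/|P|]$, then \eqref{e.form} holds with the plus sign.
\end{lemma}

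\begin{proof}
Let $\varphi(x)=\cos k(x-p)$, so that $\frac12\le\varphi\le1$ on $P$, and let $w=u/\varphi$. Then $(\varphi^2w')'=\lambda f\varphi^2w$, $w(p)=1$, and $w'(p)=0$. Hence $w\ge1$ and $w'\ge0$ on $P$.

\emph{Step 1: the logarithmic derivative.} The function $\zeta=\varphi^2w'/w\ge0$ satisfies $\zeta(p)=0$ and $\zeta'=\lambda f\varphi^2-\zeta^2/\varphi^2$. Thus
\[
\tfrac14\lambda f-4\zeta^2\le\zeta'\le\lambda f,
\]
and in particular $\zeta(q)\lesssim\lambda$. Fix $M>0$ and suppose $\zeta(q)\le M$. The derivative of $1/(\zeta+M)$ is at most $4$, so $\zeta\le3M$ on $[q-\eps,q]$, where $\eps=\min\{|P|,1/(16M)\}$. Integrating over this interval gives
\[
M\ge\frac\lambda4\int_{q-\eps}^qf-36M^2\eps,
\]
which is false for large $\lambda$. Hence $\zeta(q)\to\infty$. Since $u'/u=\zeta/\varphi^2+\varphi'/\varphi$, the number $\delta^+=ku(q)/u'(q)$ satisfies $\lambda^{-1}\lesssim\delta^+=o(1)$.

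The solution $\tilde u=v'(q)u-u'(q)v$ has $\tilde u(q)=1$, $\tilde u'(q)=0$, $\tilde u(p)=v'(q)$, and $\tilde u'(p)=-u'(q)$. The same argument for the reflected potential therefore shows that $\delta^-=kv'(q)/u'(q)$ satisfies $\lambda^{-1}\lesssim\delta^-=o(1)$.

\emph{Step 2: the lower bound on growth.} For $Q=\varphi^2ww'$ we have
\[
Q'=\varphi^2\big((w')^2+\lambda fw^2\big)\ge\max\big\{2\sqrt{\lambda f}\,Q,\ \tfrac14\lambda f\big\}.
\]
For fixed $p'\in(p,q)$ and large $\lambda$, this gives first $Q(p')\ge1$ and then $\log Q(q)\ge2\sqrt\lambda\int_{p'}^q\sqrt f$. By Step~1, $Q(q)=u(q)^2\zeta(q)/\varphi(q)^2\le u'(q)^2$ for large $\lambda$. Since $p'$ is arbitrary, $\log u'(q)\ge\sqrt\lambda(\int_P\sqrt f-o(1))$.

\emph{Step 3: the upper bound on growth.} Fix a positive $\rho\in C^1(P)$. For a real solution $y$, put $\mathcal E=(y')^2+\lambda\rho^2y^2$. Using $2|yy'|\le\mathcal E/(\sqrt\lambda\rho)$, we get
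\[
\mathcal E'=2(\lambda f+\lambda\rho^2-E)yy'+2\lambda\rho\rho'y^2\le\Big(\sqrt\lambda\Big(\frac f\rho+\rho\Big)+O(1)\Big)\mathcal E.
\]
So $\log\|\bT_P\|\le\frac12\sqrt\lambda\int_P(f/\rho+\rho)+O(\log\lambda)$. Let smooth functions $\rho\ge\eps$ approach $\sqrt f+\eps$ in $L^1$ and a.e., and then let $\eps\downarrow0$. This yields $\log\|\bT_P\|\le\sqrt\lambda(\int_P\sqrt f+o(1))$.

\emph{Step 4: conclusion.} Let $t=u'(q)/k$, so that $\log t=\sqrt\lambda(\int_P\sqrt f+o(1))$. Because $\det\bT_P=1$,
\[
\bT_P=t\begin{bmatrix}\delta^-&1\\ \delta^+\delta^--t^{-2}&\delta^+\end{bmatrix}
=t'\Big(\bR(\arctan\delta^+)\,\bPi\,\bR(\arctan\delta^-)+O(t^{-2})\Big)
\]
with $t'/t\to1$. Lemma~\ref{l:svd} now gives \eqref{e.form}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:block}]
Cut $P$ into finitely many intervals whose length is at most $1/k$ for all $k$ considered. Discard those on which $f=0$ a.e., and replace each of the others by the convex hull of the support of the restriction of $f$ to it. We obtain blocks $Q_1,\dots,Q_n$, ordered from left to right, to which Lemma~\ref{l:short} applies. Consecutive blocks either touch or are separated by a well. If $L_i\ge0$ is the distance from $Q_i$ to $Q_{i+1}$, then
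\[
\bT_P=\bT_{Q_n}\bR(kL_{n-1})\cdots\bR(kL_1)\bT_{Q_1}.
\]
Under either (a) or (b), each $L=L_i$ satisfies
\begin{equation}\label{e.dichotomy}
|\sin kL|\gtrsim1\qquad\text{or}\qquad\dist(kL,\pi\Z)\lesssim\lambda^{-2}.
\end{equation}
In both cases,
\begin{equation}\label{e.angle}
|\sin(kL+\theta)|\gtrsim\lambda^{-1}\quad\text{whenever}\quad\lambda^{-1}\lesssim\theta=o(1).
\end{equation}
Thus, when two consecutive matrices of the form \eqref{e.form} are multiplied, the total angle $\psi$ between the factors $\bN(s')$ and $\bN(s)$ obeys $|\sin\psi|\gtrsim\lambda^{-1}$. By \eqref{e.glue},
\[
\bN(s')\bR(\psi)\bN(s)=e^{s+s'}\sin\psi\,\big(\bPi+O(\lambda e^{-2\min\{s,s'\}})\big).
\]
By Lemma~\ref{l:svd}, the product again has the form \eqref{e.form}: its exponent is $s+s'+O(\log\lambda)$, and the outer angles change by exponentially small amounts. Induction on $n$ proves \eqref{e.form}. Since $\bT_P=\pm e^s(\bPi+o(1))$, the continuity statement also follows from Lemma~\ref{l:svd}.
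\end{proof}

Whenever Lemma~\ref{l:block} applies to $P=[\alpha,\beta]$, the identity $\bB=\bR(k(1-\beta))\bT_P\bR(k\alpha)$ and \eqref{e.polar} give
\begin{equation}\label{e.x12}
\begin{aligned}
|x_1|&=\cosh s\,|\sin(k\ell+\theta^++\theta^-)|,\\
|x_2|&=\cosh s\,|\sin(k(\ell+1)+\theta^++\theta^-)|.
\end{aligned}
\end{equation}

\begin{lemma}\label{l:limit}
Suppose $f\ge0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $0<\inf\Sigma_\lambda\le\pi^2$, and $\inf\Sigma_\lambda$ is nondecreasing in $\lambda$.
\item A compact set that is disjoint from $\Sigma_\infty$ is disjoint from $\Sigma_\lambda$ for large $\lambda$.
\item For every $E_*\in\Sigma_\infty$, $\dist(E_*,\Sigma_\lambda)\to0$ as $\lambda\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Monotonicity is clear. For the lower bound, impose Neumann conditions between the words $1$ and $10$ that make up $\omega$; both have positive ground state energy. For the upper bound, use a test function supported in a cell with $\omega_n=0$.

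(b) By (a), we may assume that the set lies in $(0,\infty)$. Then Lemma~\ref{l:block}(a) applies to $[\alpha,\beta]$, and \eqref{e.dichotomy} holds for $L=\ell$ and $L=\ell+1$. By \eqref{e.angle} and \eqref{e.x12}, both $|x_1|$ and $|x_2|$ tend to infinity uniformly. Now use \eqref{e.escape}.

(c) The closed forms of $H_\lambda$ increase to the form $\int|\psi'|^2$ with domain $\{\psi\in H^1(\R):\psi=0\text{ on }\supp V\}$. By the monotone convergence theorem for forms that need not be densely defined \cite{Simon}, $(H_\lambda+1)^{-1}$ converges strongly to $(H_\infty+1)^{-1}\oplus0$, where $H_\infty$ is the Dirichlet Laplacian on $\R\setminus\supp V$. The spectrum of $H_\infty$ is $\Sigma_\infty$. Every spectral point of a strong limit of bounded self-adjoint operators is a limit of spectral points.
\end{proof}

\subsection{Locating the Spectrum}
To prove Theorem~\ref{t:criterion}, we must pass from an energy where $\mu_\lambda$ is small to a point of the spectrum where it is still small.

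\begin{lemma}\label{l:cube}
For $n\in\{3,4\}$, every connected component of $\{E\in\R:|x_n(E)|\le\frac12\}$ meets $\Sigma_\lambda$.
\end{lemma}

\begin{proof}
Such a component is an interval $[E_-,E_+]$ with $E_-<E_+$ and $|x_n(E_\pm)|=\frac12$. Hence $\bM_n(E_\pm)^3\in\{\bI,-\bI\}$. Across the word $w_n^3$, the Pr\"ufer angle $\arg(y'+iy)$ of every solution at energy $E_\pm$ therefore increases by $\pi j_\pm$, where $j_\pm$ is an integer. By continuity, $j_\pm$ is independent of the solution, and by Sturm comparison, $j_+>j_-$.

Let $\vartheta_\pm$ be the Pr\"ufer angles for $H_\lambda$ at the energies $E_\pm$, with $\vartheta_\pm(0)=0$. By Sturm comparison, an inequality $\vartheta_+\ge\vartheta_-+\pi j$ with $j\in\Z$ persists to the right. Each passage through $w_n^3$ improves $j$ by at least one, and $\omega$ contains infinitely many disjoint copies of this word on the right half-line. So the number of eigenvalues in $[E_-,E_+]$ of the Dirichlet restriction of $H_\lambda$ to $[0,X]$ tends to infinity with $X$.

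On the other hand, imposing Dirichlet conditions at $0$ and $X$ changes the resolvent of $H_\lambda$ by an operator of rank at most two. If $[E_-,E_+]$ were in a gap of $\Sigma_\lambda$, there would be at most two such eigenvalues.
\end{proof}

\begin{prop}\label{p:nearest}
For each $K\ge\pi^2$ there is $C=C(K)$ with the following property. If $f\ge0$, $\lambda>0$, $E\in[0,K]$, and $r=\dist(E,\Sigma_\lambda)$, then
\[
\mu_\lambda(E')\le C(1+\mu_\lambda(E))\quad\text{whenever }|E'-E|\le r.
\]
\end{prop}

\begin{proof}
In this proof, all constants depend only on $K$. Assume $r>0$. By Lemma~\ref{l:limit}(a), $r\le K$, so all energies involved lie in $W=[-K,2K]$.

Let $1\le n\le4$, and let $E_{n,1}<E_{n,2}<\cdots$ be the zeros of $x_n$. Comparison of \eqref{e.floquet} with the free problem gives $E_{n,j}\ge(\pi(j-\frac12)/|w_n|)^2$. In the Hadamard product $x_n(z)=x_n(0)\prod_j(1-z/E_{n,j})$, the number of factors with $E_{n,j}\le4K$ is thus at most some $N=N(K)$, and the product of the other factors is comparable to $1$ on $W$. So, on $W$, $|x_n|$ is comparable to the modulus of a polynomial of degree at most $N$ whose zeros are zeros of $x_n$. Write $\|\cdot\|_U$ for the supremum norm on $U$. For nondegenerate intervals $U\subseteq U'\subseteq W$ and $1\le n,n'\le4$, we obtain:
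\begin{enumerate}[label={\rm(F\arabic*)}]
\item $\|x_n\|_{U'}\lesssim(|U'|/|U|)^N\|x_n\|_U$;
\item $\|x_n\|_U\|x_{n'}\|_U\lesssim\|x_nx_{n'}\|_U$;
\item if $z\in W$ and $x_n$ has no zero in $(z-\rho,z+\rho)$, then $|x_n|\lesssim|x_n(z)|$ on $W\cap[z-4\rho,z+4\rho]$.
\end{enumerate}
Indeed, (F1) and (F2) hold for polynomials of bounded degree by rescaling and equivalence of norms, and (F3) follows by estimating each linear factor.

If $x_1x_2$ has no zero in $(E-r/4,E+r/4)$, then (F3) finishes the proof. Otherwise, let $E_1$ be a zero of $x_1x_2$ nearest to $E$. By (F3),
\[
M:=1+\mu_\lambda(E_1)\lesssim1+\mu_\lambda(E).
\]
Let $U=[E_1-r/4,E_1+r/4]$. By (F1), it suffices to prove that $\|x_1\|_U+\|x_2\|_U\lesssim M$.

We claim that $\|x_n\|_U\lesssim1+|x_n(E_1)|$ for $n=3,4$. If $x_n$ has no zero in $U$, this is (F3). If it has one, consider the component of $\{|x_n|\le\frac12\}$ containing that zero. By Lemma~\ref{l:cube}, this component leaves $U'=[E_1-r/2,E_1+r/2]$, since $U'$ is disjoint from $\Sigma_\lambda$. So it contains a subinterval of $U'$ of length $r/4$, and (F1) gives $\|x_n\|_U\lesssim1$. This proves the claim.

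By \eqref{e.rec}, we have $x_3=2x_1x_2-x_0$ and $x_4=2x_2x_3-x_1$. Hence $|x_3(E_1)|\le1$ and $|x_4(E_1)|\le3M$. Since $x_0$ is bounded on $W$, the claim yields
\begin{equation}\label{e.x34}
\|x_3\|_U\lesssim1,\qquad\|x_1x_2\|_U\lesssim1,\qquad\|x_4\|_U\lesssim M.
\end{equation}
As $x_1=2x_2x_3-x_4$, it remains to show that $\|x_2\|_U\lesssim M$.

If $x_2$ has no zero in $U$, this follows from (F3). Suppose it has one. At that zero, which is a positive energy, $x_3=-x_0$ and $I\ge0$, so $x_1^2+x_3^2\ge1$. If $\|x_1\|_U\ge\frac12$, then (F2) and \eqref{e.x34} give $\|x_2\|_U\lesssim1$. If $\|x_1\|_U<\frac12$, then $\|x_3\|_U\ge\frac12$, and (F2) gives
\[
\|x_2\|_U\lesssim\|x_2x_3\|_U=\tfrac12\|x_4+x_1\|_U\lesssim M.\qedhere
\]
\end{proof}

\subsection{The Criterion and the Rate}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
Suppose $f\ge0$ and $S$ is regular. By Lemma~\ref{l:limit}, there is $\eps\in(0,1)$ such that, for large $\lambda$, the set $\Sigma_\lambda$ meets $S$ and has distance at least $\eps$ from the endpoints of $S$. Let $E\in S$ minimize $\mu_\lambda$, let $r=\dist(E,\Sigma_\lambda)$, and fix $K\ge\pi^2$ with $S\subseteq[0,K]$.

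If $r<\eps$, then a point $E'\in\Sigma_\lambda$ nearest to $E$ lies in $S$, and $\mu_\lambda(E')\lesssim1+\mu_\lambda(S)$ by Proposition~\ref{p:nearest}. If $r\ge\eps$, the proposition gives this bound on $[E-\eps,E+\eps]$, and (F1) extends it to all of $S$. In either case, $1+\min_{\Sigma_\lambda\cap S}\mu_\lambda\asymp1+\mu_\lambda(S)$. By \eqref{e.Imu},
\[
1+\min_{\Sigma_\lambda\cap S}I\asymp1+\mu_\lambda(S)^2.
\]
Theorem~\ref{t:DFG} implies $D(I)\asymp1/\log(2+I)$ on $[0,\infty)$. Both quantitative statements now follow from \eqref{e.dim} and the asymptotics of $D$.

Every compact subset of $(0,\infty)$ lies in a regular interval, and $\inf\Sigma_\lambda\ge\inf\Sigma_1>0$ for $\lambda\ge1$. This proves the equivalence for $f\ge0$. If $f$ is negative on a set of positive measure, both conditions fail: the proof of Theorem~\ref{t:counter}(a) below, which is independent of this one, gives $\lambda_j\uparrow\infty$ with $\mu_{\lambda_j}(\pi^2)=0$ and local dimension one at $\pi^2$.
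\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
Write $\kappa=\kappa(E_*)$. We have
\begin{equation}\label{e.B}
\bB=\bR(k(1-\beta))\,\bT_{P_m}\bR(k|J_m|)\cdots\bT_{P_1}\bR(k|J_1|)\,\bT_{P_0}\bR(k\alpha).
\end{equation}
Since $S$ isolates $E_*$, Lemma~\ref{l:block}(a) applies on $S$ to every $P_j$. Denote the resulting parameters by $s_j$ and $\theta_j^\pm$. A matrix in $\SL(2,\R)$ has the same norm as its inverse, so
\begin{equation}\label{e.lower}
\log\|\bB\|\ge\max_j\Big(s_j-\sum_{i\ne j}s_i\Big)=\sqrt\lambda\,(\kappa+o(1))\quad\text{on }S.
\end{equation}
If $\dist(k,\pi\Z)\ge\lambda^{-2}$, then \eqref{e.muB} gives $\log\mu_\lambda(E)\ge\sqrt\lambda(\kappa-o(1))$. Otherwise, $k$ is within $\lambda^{-2}$ of one of finitely many $k_0\in\pi\N$. Then Lemma~\ref{l:block}(b) applies to $[\alpha,\beta]$, and \eqref{e.dichotomy} holds for $L=\ell$. By \eqref{e.angle} and \eqref{e.x12}, $\log|x_1|\ge\sqrt\lambda(\int_0^1\sqrt f-o(1))$. As $\int_0^1\sqrt f\ge\kappa$, we conclude that
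\begin{equation}\label{e.mulower}
\log\mu_\lambda(S)\ge\sqrt\lambda\,(\kappa-o(1)).
\end{equation}
Together with Theorem~\ref{t:criterion}, this proves \eqref{e.rate}.

If $m=0$, then equality holds in \eqref{e.lower} throughout $S$. If $m=1$, the angle between $\bN(s_1)$ and $\bN(s_0)$ in \eqref{e.B} is $\theta_1^-+k|J_1|+\theta_0^+$. It is continuous on $S$ and converges uniformly to $k|J_1|$, so for large $\lambda$ it belongs to $\pi\Z$ at some $E\in S$. At that energy, \eqref{e.glue} gives $\log\|\bB\|=|s_1-s_0|$, which is equality in \eqref{e.lower}. In both cases, \eqref{e.muB} shows that $\log\mu_\lambda(S)=\sqrt\lambda(\kappa+o(1))$, and Theorem~\ref{t:criterion} gives the limit.

By Lemma~\ref{l:limit}(b), the part of $\Sigma_\lambda$ in a given compact set is covered, for large $\lambda$, by finitely many fixed isolating intervals. This yields the last two assertions.
\end{proof}

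\subsection{Counterexamples}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
(a) Let $E_1(\lambda)<E_2(\lambda)<\cdots$ be the eigenvalues of $-d^2/dx^2+\lambda f$ on $[0,1]$ with the boundary conditions \eqref{e.floquet}. They are continuous in $\lambda$. Given $j$, choose $j$ Lebesgue points of $f$ in $(0,1)$ at which $f<0$. Narrow bumps about these points give $\psi_1,\dots,\psi_j\in C_c^\infty(0,1)$ with disjoint supports and $\int f|\psi_i|^2<0$. By the min-max principle, $E_j(\lambda)\to-\infty$ as $\lambda\to\infty$.

Let $E=\pi^2n^2$ and $\Lambda>0$, and choose $j$ with $E_j(\Lambda)>E$. Then $E_j(\lambda)=E$ for some $\lambda>\Lambda$. At this $\lambda$ and $E$, we have $\tr\bB=0$ and $\bA=\pm\bI$. Thus $\bB^2=-\bI$, all the monodromy matrices lie in $\{\pm\bI,\pm\bB\}$, and $x_1=x_2=I=0$. Theorem~\ref{t:DFG} gives the conclusion.

(b) Let $\bC=\bT_{[1/2,1]}$ and $\sigma=\mathrm{diag}(-1,1)$. By symmetry, $\bT_{[0,1/2]}=\sigma\bC^{-1}\sigma$, so $\bB=(\bC\sigma\bC^{-1})\sigma$. Let $F_\lambda(E)$ be the inner product of the two columns of $\bC$. If $F_\lambda(E)=0$, then $\bC\sigma\bC^{-1}$ is an orthogonal reflection, and hence $\bB$ is a rotation.

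The interval $P=[(1+L)/2,\beta]$ is a block, and $\bC=\bR(k(1-\beta))\bT_P\bR(kL/2)$. Let $E_*=(\pi n/L)^2$ and fix a small $\eps>0$. The energies $E_*\pm\eps$ do not lie in $\Sigma_\infty$, so Lemma~\ref{l:block}(a) applies to $P$ there. It gives
\[
F_\lambda=\sinh(2s)\sin(kL+2\theta^-),\qquad\theta^-=o(1).
\]
As $\sin kL$ has opposite signs at these two energies, $F_\lambda$ vanishes in $(E_*-\eps,E_*+\eps)$ for all large $\lambda$. Let $E_\lambda$ be a zero of $F_\lambda$ nearest to $E_*$. Then $E_\lambda\to E_*$, and the conclusion follows from \eqref{e.transparent} and Theorem~\ref{t:DFG}.
\end{proof}

Without symmetry, we have to tune the barriers. At a fixed large coupling, we adjust their heights and their left edges until the product \eqref{e.B} cancels as much as possible. We then restore the numbers $d_j$ by a rapid oscillation, which has little effect on the operator.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
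Let $\X_0=\{g\in\X:\supp g=\supp f\}$. This is the intersection of the relatively open sets $\{g\in\X:\int_Qg>0\}$, where $Q$ runs over the rational open intervals that meet $\supp f$. It is dense in $\X$, since it contains $g+\eps f$ for any $g\in\X$, after multiplication on each $P_j$ by a constant that tends to $1$ as $\eps\downarrow0$. All elements of $\X_0$ have the same wells and the same value of $\kappa=\kappa(E_*)$. The case $m=0$ is thus covered by Theorem~\ref{t:rate}, and we assume $m\ge1$.

For $n\in\N$, say that a piece $g$ is \emph{$n$-good} if there are $\lambda>n$ and an energy $E$ in the interior of $S$ such that, for the potential piece $\lambda g$,
\[
\begin{cases}
E\in\Sigma_\lambda(g)\text{ and }I(E)<1/n,&\text{if }\kappa\le0,\\
\log\|\bB(E)\|<(\kappa+1/n)\sqrt\lambda,&\text{if }\kappa>0.
\end{cases}
\]
If $g\in\X_0$ is $n$-good for all $n$, it has the asserted property. For $\kappa\le0$ this follows from Theorem~\ref{t:DFG}. For $\kappa>0$ it follows from \eqref{e.muB}, \eqref{e.mulower}, and Theorem~\ref{t:criterion}. By the Baire category theorem, it suffices to show that the $n$-good elements form an open and dense subset of $\X$.

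\emph{Step 1: stability under weak convergence.} Suppose $g$ is $n$-good and $g_N\to g$ weakly in $L^2$. Keep $\lambda$ fixed. The transfer matrices converge locally uniformly in $E$, by \cite[Chapter~1, Theorem~5]{PT} and the integral equation for the derivatives. Moreover, $\eps_N=\sup_x|\int_0^x(g_N-g)|\to0$, and integration by parts gives
\[
\Big|\int_0^1(g_N-g)|\psi|^2\Big|\lesssim\eps_N\|\psi\|^2_{H^1(0,1)}.
\]
Summing over the cells shows that the operators on the line converge in the norm resolvent sense. So every point of $\Sigma_\lambda(g)$ is a limit of points of $\Sigma_\lambda(g_N)$. Hence $g_N$ is $n$-good for large $N$. In particular, openness follows.

\emph{Step 2: the target.} To prove density, fix $g\in\X_0$ and a small $\eta\in(0,1/n)$, and put $a_j=d_j+\eta$. If $\kappa\le0$, then $(a_0,\dots,a_m)$ satisfies the hypothesis of Lemma~\ref{l:polygon}. If $\kappa>0$, then $(a_0,\dots,a_m,\kappa+\eta)$ does. In both cases, for large $\lambda$ there are angles $\psi_1,\dots,\psi_m=o(1)$ such that
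\[
\mathbf Z=\bN(a_m\sqrt\lambda)\bR(\psi_m)\cdots\bN(a_1\sqrt\lambda)\bR(\psi_1)\bN(a_0\sqrt\lambda)
\]
is a rotation if $\kappa\le0$, and has $\log\|\mathbf Z\|=(\kappa+\eta)\sqrt\lambda$ if $\kappa>0$.

\emph{Step 3: a family of pieces.} Write $P_j=[p_j,q_j]$, $E_*=k_*^2$, and $k_*|J_j|=\pi n_j$, so that $J_j=(q_{j-1},p_j)$. For $1\le j\le m$, choose $p_j'\in(p_j,q_j)$ with $p_j'-p_j<\min\{\eta,1/k_*\}$ such that $[p_j,p_j']$ and $P_j'=[p_j',q_j]$ are both blocks. Any point of $\supp f$ that is close to $p_j$ on the right and is not an endpoint of a well will do. Such points exist, since they fill a set of positive measure. Let $P_0'=P_0$ and $d_j'=\int_{P_j'}\sqrt g$. Fix $k<k_*$ so close to $k_*$ that $E=k^2$ is in the interior of $S$ and
\[
\pi(n_j-1)<k|J_j|<\pi n_j<k(p_j'-q_{j-1})<\pi(n_j+1),\qquad1\le j\le m.
\]
No well is resonant at $E$.

For $\tau\ge0$, let $\bG_j(\tau)$ be the transfer matrix of $\tau g$ across $[q_{j-1},p_j']$ at energy $E$. Write its second row as $\rho_j(\tau)(\sin\phi_j(\tau),\cos\phi_j(\tau))$, with $\rho_j>0$ and $\phi_j$ continuous. Then $\sin\phi_j(0)=\sin k(p_j'-q_{j-1})$. By Lemma~\ref{l:short}, the second row of the transfer matrix across $[p_j,p_j']$ is a positive multiple of $(o(1),1)$ as $\tau\to\infty$. Hence $\sin\phi_j(\tau)\to\sin k|J_j|$. We can therefore fix $\tau_*$ such that $\sin\phi_j(0)$ and $\sin\phi_j(\tau_*)$ are nonzero and of opposite signs for every $j$.

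For $\lambda\ge\tau_*$ and parameters in the box
\[
|b_j-a_j|\le\eta/2\quad(0\le j\le m),\qquad0\le\tau_j\le\tau_*\quad(1\le j\le m),
\]
define $h=(b_j/d_j')^2g$ on $P_j'$, $h=(\tau_j/\lambda)g$ on $[p_j,p_j')$, and $h=0$ elsewhere.

\emph{Step 4: tuning.} For the piece $\lambda h$ at energy $E$, we have
\[
\bB=\bR(k(1-\beta))\bH_m\cdots\bH_0\bR(k\alpha),\qquad\bH_0=\bT_{P_0},\quad\bH_j=\bT_{P_j'}\bG_j(\tau_j).
\]
By Lemma~\ref{l:block}(a), applied to $g$ with coupling $\lambda(b_j/d_j')^2$, we have $\bT_{P_j'}=\pm e^s(\bPi+o(1))$ with $s=\sqrt\lambda(b_j+o(1))$. The matrices $\bG_j(\tau_j)$ lie in a compact set that is independent of $\lambda$, and $\bPi\bG_j=\rho_j\bPi\bR(\phi_j)$. Lemma~\ref{l:svd} therefore gives $\bH_j=\pm\bR(\theta_j^+)\bN(s_j)\bR(\theta_j^-)$, where
\[
s_j=\sqrt\lambda(b_j+o(1)),\qquad\theta_j^+=o(1),\qquad\theta_j^-=\phi_j(\tau_j)+o(1)\quad(j\ge1\text{ in the last formula}).
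\]
These functions are continuous on the box, and the errors are uniform there.

Fix a large $\lambda>n$. Then $s_j-a_j\sqrt\lambda$ has opposite signs on the two faces $b_j=a_j\pm\eta/2$. Likewise, $\sin(\theta_j^-+\theta_{j-1}^+-\psi_j)$ has opposite signs on the two faces $\tau_j=0$ and $\tau_j=\tau_*$. By the Poincar\'e--Miranda theorem \cite{Kulpa}, these $2m+1$ continuous functions have a common zero in the box. There, $\bB$ equals $\mathbf Z$ up to rotations on both sides. By Step~2 and \eqref{e.transparent}, the corresponding piece $h$ is $n$-good.

\emph{Step 5: returning to $\X$.} By construction, $h\ge0$, $\supp h\subseteq\supp f$, and $\|h-g\|_2\to0$ as $\eta\to0$. If $\lambda$ was taken large enough, then $d_j<\int_{P_j}\sqrt h<d_j+2\eta$. So there are $t_j\in(0,1)$, tending to zero with $\eta$, such that
\[
\frac{\sqrt{1+t_j}+\sqrt{1-t_j}}2\int_{P_j}\sqrt h=d_j.
\]
On $P_j$, put $h_N(x)=c_{j,N}(1+t_j\sgn\sin Nx)h(x)$, where the constants $c_{j,N}$ are chosen so that $h_N\in\X$. By the choice of $t_j$, $c_{j,N}\to1$ as $N\to\infty$. Hence $h_N\to h$ weakly, and $h_N$ is $n$-good for large $N$ by Step~1. Finally, $\limsup_N\|h_N-h\|_2\le\|h\|_2\max_jt_j$. Letting $\eta\to0$ proves density.
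\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:explicit}]
(a) If $\supp f$ is an interval, apply Theorem~\ref{t:rate}. Otherwise there is a well $J$. Multiply $f$ by a positive constant to the left of $J$ so that $\sqrt f$ has equal integrals on the two sides of $J$. At $E_*=(\pi/|J|)^2$, every barrier lies on one side of $J$. So $\kappa(E_*)\le0$, and Theorem~\ref{t:sharp}(a) applies.

(b) At most one well is resonant at each $E_*\in\Sigma_\infty$, and the energies with no resonant well are covered by Theorem~\ref{t:rate}. Suppose $J$ is resonant at $E_*$. Since $|J|$ is irrational, some isolating interval $S$ contains no zero of $\sin\sqrt E$. By \eqref{e.muB}, $\mu_\lambda\asymp\|\bB\|$ on $S$. In the proof of Theorem~\ref{t:rate} we saw that $\|\bB\|\ge e^{|s_1-s_0|}$ on $S$, with equality at some point.

Let $u(\cdot,E)$ be the solution with $u=1$ and $u'=0$ at the left endpoint of $P_j=[p_j,q_j]$, where $j\in\{0,1\}$. By \eqref{e.form}, $e^{s_j}\asymp|u'(q_j,E)|$ on $S$. Moreover,
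\[
u'(q_j,E)=u'(q_j,0)\prod_i\Big(1-\frac E{\nu_i(\lambda)}\Big),
\]
where $\nu_i(\lambda)$ are the Neumann eigenvalues on $P_j$. For $\lambda\ge1$ we have $\nu_i(\lambda)\ge\nu_i(1)>0$, and $\sum_i1/\nu_i(1)<\infty$. By \eqref{e.form}, applied on a slightly larger isolating interval, the $\nu_i(\lambda)$ stay a fixed distance from $S$ for large $\lambda$. So the product has modulus comparable to $1$ on $S$, and
\begin{equation}\label{e.ratio}
\mu_\lambda(S)\asymp\max\{\Delta_J^+/\Delta_J^-,\ \Delta_J^-/\Delta_J^+\}.
\end{equation}
Now apply Theorem~\ref{t:criterion} and Lemma~\ref{l:limit}(b).
\end{proof}

\begin{remark}\label{r:example}
Let $f$ be the characteristic function of three intervals of lengths $2a$, $a$, $a$, in this order, separated by wells $J$ and $J'$ of irrational and incommensurable lengths. A direct calculation gives
\[
\Delta_J^-\asymp\sqrt\lambda\,e^{2a\sqrt\lambda},\qquad\Delta_J^+\asymp\lambda\,e^{2a\sqrt\lambda},
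\]
while $\Delta_{J'}^-/\Delta_{J'}^+$ grows exponentially in $\sqrt\lambda$. So \eqref{e.main} holds, although $\kappa=0$ at the energies where $J$ is resonant. By \eqref{e.ratio}, the dimension near these energies is asymptotic to $2\log(1+\sqrt2)/\log\lambda$. By Theorem~\ref{t:sharp}, \eqref{e.main} fails for a generic piece with the same support and the same Agmon lengths on the two sides of $J$.
\end{remark}

\appendix
\section{Products of Matrices of Large Norm}\label{sec:app}

\begin{lemma}\label{l:svd}
Suppose $\bM\in\SL(2,\R)$ and $\bM=t\big(\bR(\phi^+)\bPi\bR(\phi^-)+O(\eps)\big)$, where $t>0$ and $\eps$ is small. Then
\[
\bM=\bR(\theta^+)\bN(s)\bR(\theta^-),\qquad\theta^\pm=\phi^\pm+O(\eps),\quad s=\log t+O(\eps),
\]
and $s,\theta^\pm$ depend continuously on $\bM$.
\end{lemma}

\begin{proof}
We may assume $\phi^\pm=0$. The largest singular value of $\bPi$ is simple, so it and its unit singular vectors vary smoothly near $\bPi$. Thus $\|\bM\|=e^s$ with $s=\log t+O(\eps)$, and the corresponding right and left singular vectors are $\bR(-\theta^-)e_2$ and $\bR(\theta^+)e_1$ with $\theta^\pm=O(\eps)$. The matrix $\bR(-\theta^+)\bM\bR(-\theta^-)$ maps $e_2$ to $e^se_1$ and $e_1$ to a multiple of $e_2$. Since its determinant is one, it equals $\bN(s)$.
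\end{proof}

The next lemma says that a hyperbolic polygon with long sides can be closed up using only small angles.

\begin{lemma}\label{l:polygon}
Let $a_0,\dots,a_m>0$. Suppose that $m=1$ and $a_0=a_1$, or that $m\ge2$ and $2a_j<a_0+\dots+a_m$ for every $j$. Then for large $L$ there are angles $\psi_1,\dots,\psi_m$, tending to zero as $L\to\infty$, such that
\[
\bN(La_m)\bR(\psi_m)\cdots\bN(La_1)\bR(\psi_1)\bN(La_0)\in\mathrm{SO}(2).
\]
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$, take $\psi_1=0$ and use $\bN(s)^2=-\bI$.

For $m\ge2$, choose $a\in(|a_0-a_1|,a_0+a_1)$ such that $(a,a_2,\dots,a_m)$ satisfies the hypothesis. If $m=2$, take $a=a_2$. If $m\ge3$, put $\sigma=a_2+\dots+a_m$. We then need $a$ to lie also in the nonempty interval $(2\max_{j\ge2}a_j-\sigma,\sigma)$, and the hypothesis ensures that the two intervals meet.

For $\gamma\in[\frac12,2]$, let $\psi_1=\arcsin(\gamma e^{L(a-a_0-a_1)})$, which tends to zero. By \eqref{e.glue},
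\[
\bN(La_1)\bR(\psi_1)\bN(La_0)=\gamma e^{La}(\bPi+o(1)).
\]
By Lemma~\ref{l:svd} and the intermediate value theorem, for some $\gamma$ this matrix equals $\bR(\theta^+)\bN(La)\bR(\theta^-)$ with $\theta^\pm=o(1)$. Apply the induction hypothesis to $(a,a_2,\dots,a_m)$, and subtract $\theta^+$ from the first of the resulting angles.
\end{proof}

\end{document}
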